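\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\G}{\mathbb G}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
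\renewcommand{\bar}{\overline}
\renewcommand{\hat}{\widehat}
\setlist[enumerate]{label=(\roman*)}

\title{Stability of overshoots without a mean\\ and the universal rate in the renewal theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast overshoots of a Markov additive process stabilise when the ladder heights need not have a mean. Without any moment assumption, the overshoot at level $t$ forgets its initial condition in total variation at rate $U(t)^{-1/2}$, where $U$ is the ladder renewal function. A moment of order $\lambda<1$ gives the rate $t^{-\lambda/(2-\lambda)}$. Behind this is a quantitative renewal theorem which needs neither moments nor regularly varying tails. For every aperiodic renewal sequence it gives $|u_{n+1}-u_n|\le C/(u_0+\dots+u_n)$, and $\sum|u_{n+1}-u_n|^p<\infty$ for all $p>3/2$. All these exponents are optimal, and the sum can diverge at $p=3/2$. This identifies the critical exponent in the problem of Erd\H os, de Bruijn and Kingman, who asked about $p=1$. As an application we obtain strong renewal theorems without regular variation.
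\end{abstract}

\section{Introduction}
\subsection{Background and aims of the article}

Let $(\xi,J)$ be a Markov additive process (MAP) with finite modulating space and let $T_t=\inf\{s\ge0:\xi_s>t\}$. The overshoot and the phase at first passage,
\[
(\cO_t,\cJ_t)=(\xi_{T_t}-t,\,J_{T_t}),\qquad t\ge0,
\]
form a Markov process indexed by the level. If the ascending ladder height is non-lattice with finite mean, this process converges weakly \cite{BHS,DDK}. D\"oring and Trottner \cite{DT} obtained convergence in total variation under a smoothness condition, and related its speed to the jumps of the ladder height: a moment of order $\lambda>1$ gives the rate $t^{1-\lambda}$.

That theory stops at $\lambda=1$. If the mean is infinite there is no stationary distribution, and this is the situation for every stable process with positive jumps. The underlying question still makes sense: how much does the law at level $t$ depend on where the process started? The aim of this article is to answer it in the whole range $0\le\lambda<1$, where $\lambda=0$ means that no moment is assumed.

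The difficulty is already present in the simplest case, where it has a long history. Let $F$ be an aperiodic distribution on $\N$ and let $u_n=\sum_kF^{*k}(\{n\})$ be its renewal sequence. The theorem of Erd\H os, Feller and Pollard \cite{EFP} shows that $u_{n+1}-u_n\to0$, and Orey's theorem \cite{Orey} shows that overshoots forget their initial condition. Neither gives a rate. If $F$ has a mean, Wiener's lemma yields
\begin{equation}\label{eq:bv}
\sum_n|u_{n+1}-u_n|<\infty .
\end{equation}
Erd\H os, de Bruijn and Kingman asked whether \eqref{eq:bv} holds for every $F$; see \cite{Kingman} and the history in \cite{GT}. Ibragimov \cite{Ibragimov} showed that it does not. Gomilko and Tomilov \cite{GT} constructed much stronger counterexamples and studied the integrability of the generating function of the increments. Square summability of the increments follows from Plancherel's theorem, but to our knowledge the critical exponent was unknown. Aaronson \cite{Aaronson}, following Kingman, asked whether at least $\sum_{k\le n}|u_{k+1}-u_k|=o(\sum_{k\le n}u_k)$ for all $F$.

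Pointwise results in the infinite mean case have required regularity of $F$. Garsia and Lamperti \cite{GL} and Erickson \cite{Erickson} proved the strong renewal theorem for regularly varying tails of index $\alpha>1/2$, and Caravenna and Doney \cite{CD} found the exact condition for $\alpha\le1/2$. Semistable laws are treated in \cite{KT} and relatively stable laws in \cite{Uchiyama}. Alexander and Berger \cite{AB} bound $u_{n+1}-u_n$ under local regular variation. We are not aware of an earlier pointwise rate that holds for all $F$.

\subsection{Organization of the paper and main result}

Section \ref{sec:prelim} collects the facts we need about MAPs and subordinators. Section \ref{sec:pot} contains the central estimate, a modulus of continuity for potential measures with an absolute constant. In Section \ref{sec:ren} we turn it into a renewal theorem without moments and bound the variation of the renewal measure. Section \ref{sec:over} applies this to overshoots. Informally, the outcome is as follows.

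\begin{theorem*}
Consider a MAP whose ladder height process is unkilled, irreducible and non-singular, with renewal function $U$. Suppose that the ladder jumps have tails $O(x^{-\lambda})$, $0\le\lambda<1$, which is no restriction if $\lambda=0$.
\begin{enumerate}
\item The overshoot laws at level $t$ for two initial conditions are at total variation distance $O(U(t)^{-1/(2-\lambda)})=O(t^{-\lambda/(2-\lambda)})$.
\item On bounded sets, the overshoot laws at levels $t$ and $t+1$ differ by $O(1/U(t))$.
\item The differences in \textup{(ii)} belong to $L^p(\dd t)$ for every $p>(3-2\lambda)/(2-\lambda)$.
\end{enumerate}
None of the exponents can be improved.
\end{theorem*}

The precise statements are Theorems \ref{thm:map} and \ref{thm:sharp}. The exponent in (iii) moves from Wiener's value $1$ as $\lambda\uparrow1$ to the value $3/2$ at $\lambda=0$. Section \ref{sec:app} gives the consequences for renewal sequences, Markov chains and strong renewal theorems. Optimality is proved in Appendix \ref{app:sharp}.

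Several of our tools are classical: the identity \eqref{eq:mult}, Stone's decomposition \cite{Stone}, Kolmogorov's use of the Poisson integral for weak type bounds, and the estimate in Lemma \ref{lem:insert}, which is a form of a standard coupling argument \cite{Lindvall}. Distributions with widely separated atoms are the usual source of counterexamples in this area \cite{Ibragimov,GT}. The main new steps are the sublevel estimate behind Proposition \ref{prop:fourier}, its transfer from the third convolution power of the potential to the first, and the recursion in Proposition \ref{prop:var}.

\subsection{Basic notation}

We write $\G$ for $\R$ or $\Z$, and $\dd x$ for Lebesgue or counting measure on $\G$. Levels and shifts belong to $\G$. Functions given on $[0,\infty)$ are extended by zero, and an integrable function $g$ is identified with the measure $g(x)\dd x$. We put $\Delta_rw(x)=w(x+r)-w(x)$ and $\delta=\delta_0$. For a signed measure $\alpha$ on $[0,\infty)$, $|\alpha|$ is its variation, $\|\alpha\|$ the mass of $|\alpha|$, $\bar\alpha(x)=|\alpha|((x,\infty))$, and $\hat\alpha(\zeta)=\int\ee^{-\zeta x}\alpha(\dd x)$. The constants $c,C>0$ may change from line to line.

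\section{Markov additive processes and their renewal measures}\label{sec:prelim}

Let $(\xi,J)$ be an unkilled MAP on $\R\times[n]$, $[n]=\{1,\dots,n\}$, with laws $\PP^{x,i}$. Let $(H^+,J^+)$ be its ascending ladder height process, and let $U^+_{i,j}(\dd x)=\int_0^\infty\PP^{0,i}(H_s^+\in\dd x,J_s^+=j)\,\dd s$. We use the standing assumptions of \cite{DT}.
\begin{enumerate}[label=($\mathscr A$\arabic*),start=0,leftmargin=3.5em]
\item $\PP^{0,i}(T_0=0)=1$ for all $i$.
\item $\limsup_{s\to\infty}\xi_s=\infty$ almost surely.
\item $J^+$ is irreducible.
\end{enumerate}
Then $(H^+,J^+)$ is an unkilled MAP with non-decreasing ordinator, and it has the same overshoot process as $(\xi,J)$; see \cite{DDK} and \cite[Sections 2 and 3]{DT}. In phase $i$ it has a drift $d_i^+\ge0$. We denote by $\Pi^+_{i,j}(\dd x)$ the rate at which $H^+$ jumps by $x>0$ while the phase goes from $i$ to $j$, with $i=j$ allowed, and put $\Pi^+=\sum_{i,j}\Pi_{i,j}^+$. Our only further assumption is:
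\begin{enumerate}[label=($\mathscr A$\arabic*),start=3,leftmargin=3.5em]
\item $U^+_{1,1}$ has a non-zero absolutely continuous part.
\end{enumerate}
This holds if some $d_i^+$ is positive or if $\Pi^+$ is not singular. In particular it follows from each of the smoothness conditions in \cite[Section 3]{DT}.

Most of the work concerns a single non-zero, unkilled subordinator $H$ with values in $\G$. Its Laplace exponent is
\[
\Phi(\zeta)=d\zeta+\int_{(0,\infty)}(1-\ee^{-\zeta x})\,\Pi(\dd x),\qquad\Re\zeta\ge0 .
\]
Its potential measure $U$ has Laplace transform $1/\Phi$. Put
\[
U(t)=U([0,t]),\qquad V(t)=\frac1{\Phi(1/t)},\qquad M(t)=d+\int_{(0,t]}x\,\Pi(\dd x).
\]
The function $V$ is increasing, and $V(bt)\le bV(t)$ for $b\ge1$. With an absolute constant $c$,
\begin{equation}\label{eq:basic}
\frac1{V(t)}\le\frac{M(t)}t+\bar\Pi(t)\le\frac2{V(t)},\qquad cV(t)\le U(t)\le\ee V(t).
\end{equation}
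The first pair of inequalities is elementary; for the second see \cite[Proposition III.1]{Bertoin}. Let $\nu(\dd x)=d\,\delta(\dd x)+x\,\Pi(\dd x)$, so that $\nu([0,t])=M(t)$ and $\hat\nu=\Phi'$. Differentiating $\Phi^{-k}$ gives
\begin{equation}\label{eq:mult}
x\,U^{*k}(\dd x)=k\,(\nu*U^{*(k+1)})(\dd x),\qquad k\ge1 .
\end{equation}

A renewal process with step distribution $F\neq\delta$ corresponds to $\Phi=1-\hat F$, and then $U=\sum_{k\ge0}F^{*k}$. In this case $U(t)\ge1$, $U(2t+1)\le CU(t)$ and $\bar F(t)\le C/U(t)$ for all $t\ge0$.

\section{Regularity of potential measures}\label{sec:pot}

All constants in this section are absolute. Throughout, $\zeta=1/t+\ii\theta$ with $t>0$ and $\theta\in\R$. Note that
\begin{equation}\label{eq:low}
|\Phi(\zeta)|\ge\Re\Phi(\zeta)\ge1/V(t).
\end{equation}
Far from the origin $\Phi$ can be very small, because the large jumps may nearly lie on a lattice. For this to happen, however, the large jumps must cancel the imaginary part produced by the small ones, and doing so creates a real part. The first lemma quantifies this.

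\begin{lemma}\label{lem:res}
With $k=\min(t,1/|\theta|)$ we have $V(k)M(k)^2\le256\,k^2\,|\Phi(\zeta)|$.
\end{lemma}
\begin{proof}
If $k=t$, use \eqref{eq:low} and $M(t)\le2t/V(t)$. Otherwise we may assume $\theta=1/k>1/t$. We have
\[
\Im\Phi(\zeta)=d\theta+\int\ee^{-x/t}\sin(\theta x)\,\Pi(\dd x).
\]
For $x\le k$ the integrand is at least $x/(4k)$. For every $x$, its square is at most $|1-\ee^{-\zeta x}|^2\le2\Re(1-\ee^{-\zeta x})$. The Cauchy--Schwarz inequality on $(k,\infty)$ therefore gives
\[
\frac{M(k)}{4k}\le|\Phi(\zeta)|+\big(2\,\bar\Pi(k)\Re\Phi(\zeta)\big)^{1/2}.
\]
Since $|1-\ee^{-\zeta x}|\le2\min(1,x/k)$, \eqref{eq:basic} shows that $|\Phi(\zeta)|\le4/V(k)$. Also $\bar\Pi(k)\le2/V(k)$. So each term on the right is at most $2(|\Phi(\zeta)|/V(k))^{1/2}$.
\end{proof}

\begin{proposition}\label{prop:fourier}
Let $0\le k_0\le t$ and $0<r\le t$. Then, with $1/0=\infty$,
\[
\int_{-1/k_0}^{1/k_0}\frac{|\ee^{\zeta r}-1|}{|\Phi(\zeta)|^3}\,\dd\theta\le C\,V(t)\,S,\qquad\text{where}\quad S=\sup_{k\ge k_0,\ k>0}\frac{k\wedge r}{M(k)^2}.
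\]
\end{proposition}
\begin{proof}
Let $\eps>0$, and let $N\le1/k_0$ be finite. Suppose that the compact set $E=\{\theta\in[-N,N]:|\Phi(\zeta)|\le\eps\}$ is not empty. Put $k=\min(t,1/\max_E|\theta|)$, so that $k\ge k_0$.

The function $h(w)=\Re\,(\eps+\Phi(1/t+w))^{-1}$ is positive, bounded and harmonic on a neighbourhood of the closed right half-plane. On $E$ we have $h(\ii\theta)\ge1/(4\eps)$ and $|\theta|\le1/k$. By the Poisson formula,
\[
V(k)\ge h(1/k)=\frac1\pi\int_\R\frac{k\,h(\ii\theta)}{1+k^2\theta^2}\,\dd\theta\ge\frac{k\,\mathrm{Leb}(E)}{8\pi\eps}.
\]
Lemma \ref{lem:res}, at a point of $E$ of largest modulus, gives $V(k)\le256\,\eps k^2/M(k)^2$. Hence $\mathrm{Leb}(E)\le C\eps^2k/M(k)^2$. On $E$ we also have $|\ee^{\zeta r}-1|\le4(k\wedge r)/k$. Thus
\[
\int_E|\ee^{\zeta r}-1|\,\dd\theta\le C\eps^2S,
\]
uniformly in $N$. By \eqref{eq:low}, the sets $\{2^j\le V(t)|\Phi(\zeta)|<2^{j+1}\}$, $j\ge0$, cover the range of integration. The $j$th set contributes at most $C2^{-j}V(t)S$.
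\end{proof}

The third power is what makes the last sum converge. We now descend from $U^{*3}$ to $U$.

\begin{proposition}\label{prop:descent}
Let $g$ be a continuous probability density on $\G$ supported in $[0,a]$, and let $w_k=g*U^{*k}$. Let $\varrho$ be non-decreasing on $[a,\infty)$ with $\varrho(r)/r$ non-increasing. Suppose that $\|g\|_\infty V(a)^2\le\varrho(a)$ and
\begin{equation}\label{eq:H}
|\Delta_rw_3(x)|\le\varrho(r)V(t)\qquad\text{whenever }a\le r\le t\text{ and }x\le t .
\end{equation}
Then, for all $r,t\ge a$,
\[
w_1(t)\le C\,\frac{\varrho(t)}{V(t)}\qquad\text{and}\qquad|\Delta_rw_1(t)|\le C\,\frac{\varrho(r)}{V(t)} .
\]
\end{proposition}
\begin{proof}
Let $h_k$ be the convolution of $y\mapsto yg(y)$ with $U^{*k}$. By \eqref{eq:mult},
\begin{equation}\label{eq:w}
x\,w_k(x)=h_k(x)+k\,(\nu*w_{k+1})(x),\qquad0\le h_k\le aw_k .
\end{equation}

We first bound the functions themselves. For $t\ge a$ and $x\le t$ we have $w_3(x)=\Delta_{2t}w_3(x-2t)\le4\varrho(t)V(t)$. For $k=1,2$ and $x\ge2a$, \eqref{eq:w} and \eqref{eq:basic} give
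\[
w_k(x)\le\frac{4k}{V(x)}\sup_{[0,x]}w_{k+1}.
\]
For $x\le2a$ we have $w_k(x)\le\|g\|_\infty U(2a)^k\le C\varrho(a)V(a)^{k-2}$. Taking $k=2$ and then $k=1$, we obtain
\begin{equation}\label{eq:size}
\sup_{[0,t]}w_2\le C\varrho(t),\qquad w_1(t)\le C\varrho(t)/V(t),\qquad t\ge a .
\end{equation}

Next let $a\le r\le x$. Applying $\Delta_r$ to \eqref{eq:w} and using $M(2x)\le4x/V(x)$ yields
\begin{equation}\label{eq:incr}
|\Delta_rw_k(x)|\le\frac{2r}x\big(w_k(x)+w_k(x+r)\big)+\frac{4k}{V(x)}\sup_{y\le x}|\Delta_rw_{k+1}(y)| .
\end{equation}
Note that $r\varrho(2x)/x\le2\varrho(r)$. For $k=2$, \eqref{eq:H} and \eqref{eq:size} show that the right-hand side is at most $C\varrho(r)$. For $x<r$ the same bound on $|\Delta_rw_2(x)|$ follows directly from \eqref{eq:size}. Hence $\|\Delta_rw_2\|_\infty\le C\varrho(r)$. Now \eqref{eq:incr} with $k=1$ proves the claim for $t\ge r$. For $a\le t<r$ it follows from \eqref{eq:size}.
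\end{proof}

To verify \eqref{eq:H} we take $g$ with $\hat g$ integrable on vertical lines. Fourier inversion gives, for $x\le t$,
\begin{equation}\label{eq:inv}
|\Delta_rw_3(x)|\le\frac{\ee}{2\pi}\int|\hat g(\zeta)|\,\frac{|\ee^{\zeta r}-1|}{|\Phi(\zeta)|^3}\,\dd\theta ,
\end{equation}
where $\theta$ runs over $\R$ if $\G=\R$ and over $[-\pi,\pi]$ if $\G=\Z$.

\begin{theorem}\label{thm:pot}
Let $\G=\R$ and suppose that $M(k)/\sqrt k\to\infty$ as $k\downarrow0$. Then $U$ has a continuous density $u$ on $(0,\infty)$, and with an absolute constant $C$,
\[
|u(t+r)-u(t)|\le\frac C{U(t)}\,\sup_{0<k\le r}\frac k{M(k)^2},\qquad t,r>0 .
\]
\end{theorem}
\begin{proof}
Write $\omega_0(r)$ for the supremum. It equals $\sup_{k>0}(k\wedge r)/M(k)^2$. So it is finite and non-decreasing, $\omega_0(r)/r$ is non-increasing, and $\omega_0(0+)=0$.

Let $g_a$ be the symmetric triangular density on $[0,a]$. By \eqref{eq:basic}, $\|g_a\|_\infty V(a)^2\le8\omega_0(a)$. By \eqref{eq:inv} and Proposition \ref{prop:fourier} with $k_0=0$, \eqref{eq:H} holds with $\varrho=C\omega_0$. Thus the functions $u_a=g_a*U$ are locally uniformly bounded on $(0,\infty)$ as $a\downarrow0$, and
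\[
|\Delta_ru_a(t)|\le C\omega_0(r\vee a)/V(t),\qquad t\ge a .
\]
For $r<a$ we used $\Delta_ru_a(t)=\Delta_{a+r}u_a(t)-\Delta_au_a(t+r)$. By the Arzel\`a--Ascoli argument, a sequence $u_a$ with $a\downarrow0$ converges locally uniformly on $(0,\infty)$. The limit is a density of $U$ and satisfies the stated bound.
\end{proof}

No smoothness of $\Pi$ is assumed here. If $d>0$, then $p(t)=d\,u(t)$ is the probability that $H$ creeps over the level $t$; see \cite{DS} for its local regularity. These functions, with killing allowed, are Kingman's standard $p$-functions \cite{Kingman}. They include all diagonal transition functions of standard continuous time Markov chains.

\begin{corollary}
There is an absolute constant $C$ such that every standard $p$-function satisfies
\[
|p(t+r)-p(t)|\le\frac{Cr}{\int_0^tp(s)\,\dd s},\qquad t,r>0 .
\]
\end{corollary}
\begin{proof}
Killing can be replaced by jumps larger than $t+r$ without changing $p$ on $[0,t+r]$. Now apply Theorem \ref{thm:pot} with $M\ge d$.
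\end{proof}

\section{A renewal theorem without moments}\label{sec:ren}

Let $F$ be a probability measure on $\G\cap[0,\infty)$. If $\G=\Z$, we assume that its support generates $\Z$. If $\G=\R$, we assume that it is spread out, meaning that some $F^{*k}$ is not singular. Let $U=\sum_{k\ge0}F^{*k}$ and $M(k)=\int_{[0,k]}x\,F(\dd x)$, and define
\begin{equation}\label{eq:omega}
\omega(r)=\sup_{0\le k\le r}\frac{1+k}{(1+M(k))^2},\qquad r\ge0 .
\end{equation}
Then $1\le\omega(r)\le1+r$, $\omega$ is non-decreasing, and $\omega(r)/r$ is non-increasing. Constants may now depend on $F$.

In the proofs we may assume that
\begin{equation}\label{eq:minor}
F\ge\kappa_0\,g\quad\text{for some }\kappa_0\in(0,1).
\end{equation}
Here $g$ is a triangular density supported in some $[0,a]$, $a\ge1$, if $\G=\R$, and the uniform distribution on some $\{a-1,a\}$, $a\geq1$, if $\G=\Z$. Indeed, $F'=\sum_{k\ge0}2^{-k-1}F^{*k}$ satisfies \eqref{eq:minor}. It has $F'\ge F/4$, its renewal measure is $U+\delta$, and $\bar{F'}\le C/U$. Each statement below for $F'$ therefore implies the one for $F$.

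We will repeatedly use that, for a bounded function $w$ and a finite signed measure $\alpha$ on $[0,\infty)$,
\begin{equation}\label{eq:transfer}
|\Delta_r(\alpha*w)(t)|\le\|\alpha\|\sup_{x\ge t/2}|\Delta_rw(x)|+2\|w\|_\infty\,\bar\alpha(t/2).
\end{equation}

\begin{theorem}\label{thm:point}
Let $z$ be measurable with $|z(t)|+\int_t^\infty|z(x)|\,\dd x\le1/U(t)$ for all $t\ge0$, and let $Z=U*z$. Then
\[
|Z(t+r)-Z(t)|\le C\,\frac{\omega(r)}{U(t)},\qquad t,r\ge0 .
\]
\end{theorem}
\begin{proof}
We first treat $w_1=g*U$. Let $a\le r\le t$. Since $M(a)>0$, Proposition \ref{prop:fourier} with $k_0=a$ bounds the part $|\theta|\le1/a$ of \eqref{eq:inv} by $C\omega(r)V(t)$. On the remaining range,
\[
\Re\Phi(\zeta)\ge\kappa_0\Re(1-\hat g(\zeta))\ge c
\]
uniformly in $t\ge a$. This follows from compactness and, if $\G=\R$, from the bound $|\hat g(\zeta)|\le C/(1+\theta^2)$. That range therefore contributes at most $C\le C\omega(r)V(t)$. So Proposition \ref{prop:descent} applies with $\varrho=C\omega$, and
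\begin{equation}\label{eq:w1}
|\Delta_rw_1(t)|\le C\omega(r)/U(t).
\end{equation}
This extends to $r<a$ as in the proof of Theorem \ref{thm:pot}. It extends to $t<a$ because $w_1\le\|g\|_\infty U(a)$.

Now let $R=F-\kappa_0g$ and $\Lambda=\sum_{k\ge0}R^{*k}$, a measure of mass $1/\kappa_0$. Comparing Laplace transforms gives Stone's decomposition $U=\Lambda+\kappa_0\Lambda*g*U$. Moreover $\hat\Lambda(0)-\hat\Lambda(s)\le\Phi(s)/\kappa_0^2$, so $\bar\Lambda\le C/U$. Put $y=\Lambda*z$. Splitting the convolution at $t/2$ shows that $|y(t)|+\int_t^\infty|y|\le C/U(t)$. Since $Z=y+\kappa_0\,y*w_1$, the claim follows from \eqref{eq:w1} and \eqref{eq:transfer}.
\end{proof}

We turn to the variation of $U$. For the rest of the section, fix $\lambda\in[0,1)$ with
\begin{equation}\label{eq:tail}
\bar F(x)=O(x^{-\lambda}),\qquad\text{and put}\quad\gamma=\frac{1-\lambda}{2-\lambda}.
\end{equation}
Let $H$ be the compound Poisson process with rate one and jump distribution $F$. For $j\ge0$ let
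\[
W_j=\int_0^\infty\exp(-2^{-j}s)\,\PP(H_s\in\cdot)\,\dd s .
\]
Then $\|W_j\|=2^j$, and
\begin{equation}\label{eq:resolvent}
W_j=W_{j-1}+2^{-j}W_j*W_{j-1},\qquad U=W_j+2^{-j}W_j*U,\qquad(\delta-F)*W_j=\delta-2^{-j}W_j .
\end{equation}

\begin{lemma}\label{lem:insert}
If $0\le\alpha\le F$, then $\big\|(\|\alpha\|\delta-\alpha)*W_j\big\|\le(\pi2^j\|\alpha\|)^{1/2}$.
\end{lemma}
\begin{proof}
Let $m=\|\alpha\|>0$ and $\beta=\alpha/m$. The law of $H_s$ has the convolution factor $\sum_k\pi_k\beta^{*k}$, where $\pi_k=\PP(N=k)$ for a Poisson variable $N$ of mean $ms$. Hence
\[
\|(\delta-\beta)*\PP(H_s\in\cdot)\|\le\sum_{k\geq0}|\pi_k-\pi_{k-1}|=\E\,|1-N/(ms)|\le(ms)^{-1/2}.
\]
Multiply by $m\exp(-2^{-j}s)$ and integrate.
\end{proof}

For $\kappa>0$ let $\mathcal B_\kappa$ be the set of probability measures $\beta$ with $\kappa\beta\le F$. By \eqref{eq:minor} there are a probability measure $\beta_0$ and $r_0\in\G$, $r_0>0$, such that for small $\kappa$ all the translates $\beta_r=\delta_r*\beta_0$, $0\le r\le r_0$, belong to $\mathcal B_\kappa$. Then
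\begin{equation}\label{eq:shift}
\delta-\delta_r=(\delta-\beta_r)-\delta_r*(\delta-\beta_0),\qquad0\le r\le r_0 .
\end{equation}
For general $r$, the measure $\delta-\delta_r$ is a sum of at most $1+r/r_0$ translates of measures of this form.

\begin{proposition}\label{prop:var}
For every $\kappa>0$ there is $C$ such that $\|(\delta-\beta)*W_j\|\le C2^{\gamma j}$ for all $\beta\in\mathcal B_\kappa$ and $j\ge0$.
\end{proposition}
\begin{proof}
We may take $\kappa$ small. Let $X_j>0$ be the supremum of the left-hand side over $\mathcal B_\kappa$. Lemma \ref{lem:insert} gives $X_j\le C2^{j/2}$, which settles the case $\lambda=0$. By \eqref{eq:resolvent} and \eqref{eq:shift},
\begin{equation}\label{eq:X}
X_j\le2X_{j-1},\qquad\|(\delta-\delta_y)*W_j\|\le C(1+y)X_j .
\end{equation}

Let $K\ge a$. For a finite measure $\alpha$ put
\[
S_\alpha=\int_{[0,K]}(\delta-\delta_x)\,\alpha(\dd x),\qquad R_\alpha=\int_{[0,K]}\one_{[0,x)}\,\alpha(\dd x).
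\]
Then $\rho=R_F/M(K)$ is a probability measure on $[0,K]$. Fix $\beta\in\mathcal B_\kappa$ and let $\sigma=\delta-\beta$. Since $(\delta-\delta_y)*\one_{[0,x)}=(\delta-\delta_x)*\one_{[0,y)}$, we have
\[
S_\beta*R_F=S_F*R_\beta,\qquad\text{and}\qquad\|R_\beta\|\le M(K)/\kappa .
\]
Put $A=(2^j\bar F(K))^{1/2}$. Lemma \ref{lem:insert}, applied to the restrictions of $F$ and $\kappa\beta$ to $(K,\infty)$, gives
\[
\|(\delta-F-S_F)*W_j\|+\|(\sigma-S_\beta)*W_j\|\le CA .
\]
The last identity in \eqref{eq:resolvent} now shows that $\|S_F*W_j\|\le2+CA$. Consequently
\[
\|\sigma*\rho*W_j\|\le\kappa^{-1}\|S_F*W_j\|+CA\le C(1+A).
\]

By the first identity in \eqref{eq:resolvent},
\[
\sigma*W_j=\sigma*W_{j-1}+2^{-j}\sigma*\rho*W_j*W_{j-1}+2^{-j}(\sigma*W_j)*\big((\delta-\rho)*W_{j-1}\big).
\]
Together with \eqref{eq:X} this gives, with constants independent of $j$ and $K$,
\[
X_j\le X_{j-1}+C\big(1+(2^j\bar F(K))^{1/2}\big)+C_1K2^{-j}X_{j-1}^2 .
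\]
Choose $c>0$ with $q:=(1+C_1c)2^{-\gamma}<1$, and take $K=c2^j/X_{j-1}$. For large $j$ we have $K\ge a$, since $X_{j-1}\le C2^{j/2}$. By \eqref{eq:tail},
\[
X_j\le(1+C_1c)X_{j-1}+C+C\,2^{j(1-\lambda)/2}X_{j-1}^{\lambda/2}.
\]
As $(1-\lambda)/2+\gamma\lambda/2=\gamma$, the sequence $Y_j=2^{-\gamma j}X_j$ satisfies $Y_j\le qY_{j-1}+C+CY_{j-1}^{\lambda/2}$. It is therefore bounded.
\end{proof}

\begin{theorem}\label{thm:var}
Assume \eqref{eq:tail} and let $t,r\ge0$.
\begin{enumerate}
\item $|U-\delta_r*U|([0,t])\le C(1+r)\,U(t)^\gamma$.
\item If $|z|\le\bar F$ on $[0,\infty)$ and $Z=U*z$, then
\[
|Z(t+r)-Z(t)|\le C(1+r)\,U(t)^{\gamma-1},
\]
and $|Z(t)-\beta*Z(t)|\le C_\kappa U(t)^{\gamma-1}$ for all $\beta\in\mathcal B_\kappa$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\beta\in\mathcal B_\kappa$ and $\sigma=\delta-\beta$. Choose $j$ with $2^j\le U(t)<2^{j+1}$. By \eqref{eq:resolvent} and Proposition \ref{prop:var},
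\begin{equation}\label{eq:sU}
|\sigma*U|([0,t])\le\|\sigma*W_j\|\,(1+2^{-j}U(t))\le CU(t)^\gamma .
\end{equation}
Part (i) follows from \eqref{eq:shift}.

For (ii), note that $|Z|\le1$, because $U*(\bar F\one_{[0,\infty)})=\one_{[0,\infty)}$. We may thus assume $t\ge1$. By \eqref{eq:mult}, $xZ(x)=(U*v)(x)$, where $v(x)=\nu*Z(x)+xz(x)$. For $x\le t$ we have $|v(x)|\le M(t)+t\bar F(t)\le Ct/U(t)$. Moreover
\[
t\,(\sigma*Z)(t)=(\sigma*U*v)(t)-\int_{[0,t]}yZ(t-y)\,\beta(\dd y),
\]
and the last integral is at most $M(t)/\kappa$ in modulus. So \eqref{eq:sU} gives $|\sigma*Z(t)|\le CU(t)^{\gamma-1}$. The bound for shifts follows again from \eqref{eq:shift}.
\end{proof}

The two theorems combine through the following observation. If $f\ge0$ satisfies $f(t)\le C/U(t)$ and $\int_0^tf\le CU(t)^\gamma$, then splitting according to $2^j\le U(t)<2^{j+1}$ gives
\begin{equation}\label{eq:Lp}
\int_0^\infty f(t)^p\,\dd t\le C\sum_{j\ge0}2^{j(\gamma+1-p)}<\infty\qquad\text{for }p>p_\lambda:=1+\gamma=\frac{3-2\lambda}{2-\lambda}.
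\end{equation}

\section{Stability analysis of overshoots of MAPs}\label{sec:over}

Let $\mu_t^i$ be the law of $(\cO_t,\cJ_t)$ under $\PP^{0,i}$. Its law under $\PP^{x,i}$ is $\mu^i_{t-x}$ for $t\ge x$, so a change of starting point is a change of level. Put $U^+(t)=1+U^+_{1,1}([0,t])$. Define $\omega^+$ by \eqref{eq:omega} with $M^+(k)=\int_{(0,k]}x\,\Pi^+(\dd x)$ in place of $M$. Finally, let $\|\cdot\|_b$ be the total variation norm on $[0,b]\times[n]$.

\begin{theorem}\label{thm:map}
Assume $(\mathscr A0)$--$(\mathscr A3)$, and let $\lambda\in[0,1)$ be such that $\bar{\Pi^+}(x)=O(x^{-\lambda})$ as $x\to\infty$. Then the following hold for all $i,j\in[n]$, $t,r\ge0$ and $b>0$.
\begin{enumerate}
\item $\|\mu^i_{t+r}-\mu^j_t\|\le C(1+r)\,U^+(t)^{-1/(2-\lambda)}\le C'(1+r)(1+t)^{-\lambda/(2-\lambda)}$.
\item $\|\mu^i_{t+r}-\mu^i_t\|_b\le C_b\,\omega^+(r)/U^+(t)$.
\item $\int_0^\infty\|\mu^i_{t+1}-\mu^i_t\|_b^p\,\dd t<\infty$ for every $p>p_\lambda$.
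\end{enumerate}
\end{theorem}
\begin{proof}
We begin with a regeneration. Take an independent Poisson process of rate one, and let $\tau$ be its first point at which $J^+=1$. By irreducibility, $\E^{0,i}[\tau]<\infty$. Let $F_i$ be the law of $H^+_\tau$ under $\PP^{0,i}$, and put $F=F_1$. Then $U=\sum_{k\geq0}F^{*k}=\delta+U^+_{1,1}$. So $U(t)=U^+(t)$, and $F$ is spread out by $(\mathscr A3)$.

Next we compare $F$ with the ladder characteristics. For $t\ge1$ the compensation formula gives
\begin{equation}\label{eq:U+}
\frac1{U^+(t)}\le C\,\E^{0,1}\Big[1\wedge\frac{H_\tau^+}t\Big]\le\frac Ct\Big(1+\int_0^t\bar{\Pi^+}(x)\,\dd x\Big)\le Ct^{-\lambda}.
\end{equation}
This proves the second inequality in (i), and shows that $F$ satisfies \eqref{eq:tail}.

Consider the sum of the jumps $\Delta H^+_s\le k$ over those $s<\tau$ with $H^+_{s-}\le\ell$ and $H^+_\tau-H^+_s\le\ell$. It is at most $H^+_\tau\one\{H_\tau^+\le k+2\ell\}$. By the Markov property and the compensation formula,
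\[
M(k+2\ell)\ge\sum_{i,j}\E^{0,1}\Big[\int_0^\tau\one\{J_s^+=i,\,H_s^+\le\ell\}\,\dd s\Big]F_j([0,\ell])\int_{(0,k]}x\,\Pi^+_{i,j}(\dd x).
\]
For large $\ell$ all the coefficients are positive. Hence $M(k+2\ell)\ge cM^+(k)$, and so $\omega\le C\omega^+$.

Stopping at the first visit of $J^+$ to $i$, on the event that it precedes $\tau$, shows that $F$ dominates the convolution of $F_i$ with a non-zero measure. Restricting and normalising that measure, we find a compactly supported probability measure $\alpha_i$ and $\kappa>0$ with
\begin{equation}\label{eq:Fi}
\alpha_i*F_i\in\mathcal B_\kappa,\qquad\text{and therefore}\qquad\bar{F_i}\le C\bar F\le C/U .
\end{equation}

For measurable $f$ with $|f|\le1$ and $t\ge0$, put
\[
Z_i(t)=\mu_t^i(f),\qquad z_i(t)=\E^{0,i}[f(\cO_t,\cJ_t);H_\tau^+>t].
\]
The Markov property at $\tau$ gives
\begin{equation}\label{eq:ren}
Z_i=z_i+F_i*Z_1,\qquad Z_1=U*z_1,\qquad|z_i|\le\bar{F_i}.
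\end{equation}
All bounds below are uniform in $f$.

(i) By Theorem \ref{thm:var}, $|\Delta_rZ_1(t)|\le C(1+r)U(t)^{\gamma-1}$. By \eqref{eq:transfer} and \eqref{eq:Fi}, the same holds for $F_i*Z_1$. Since $\alpha_i$ has compact support, $F_i*Z_1$ differs from $\alpha_i*F_i*Z_1$ by $O(U(t)^{\gamma-1})$. By \eqref{eq:Fi} and Theorem \ref{thm:var}(ii), the latter function differs from $Z_1$ by $O(U(t)^{\gamma-1})$. So \eqref{eq:ren} gives $|Z_i(t)-Z_1(t)|\le CU(t)^{\gamma-1}$ for each $i$. As $\gamma-1=-1/(2-\lambda)$, (i) follows.

(ii) Let $f$ vanish outside $[0,b]\times[n]$. Then $|z_i(t)|\le z_i^*(t):=\PP^{0,i}(\cO_t\le b,\,H_\tau^+>t)$. The set of levels $t<H^+_\tau$ with $\cO_t\le b$ has Lebesgue measure
\[
\int_0^\tau d^+_{J_s^+}\,\dd s+\sum_{s\le\tau}(\Delta H_s^+\wedge b).
\]
Its expectation is finite, so $z_i^*$ is integrable. The Markov property at the passage of $H^+$ over $t$ now gives
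\[
\int_t^\infty z_1^*(x)\,\dd x\le\bar F(t)\Big(b+\max_i\int_0^\infty z_i^*\Big)\le\frac C{U(t)} .
\]
Theorem \ref{thm:point} thus applies to a multiple of $z_1$, which proves (ii) for $i=1$. For the other phases use \eqref{eq:ren}, \eqref{eq:transfer} and \eqref{eq:Fi}.

(iii) By \eqref{eq:ren},
\[
\|\mu^i_{t+1}-\mu^i_t\|_b\le z_i^*(t)+z_i^*(t+1)+\big(F_i*|U-\delta_1*U|*z_1^*\big)(t+1).
\]
By Theorem \ref{thm:var}(i), the integral of the right-hand side over $[0,t]$ is at most $CU(t)^\gamma$. Now use (ii) and \eqref{eq:Lp}.
\end{proof}

\begin{remark}
If the ladder height has a finite mean, integrating (i) against the stationary law recovers the ergodic theorem of \cite{DT}. If $\xi_s\to\infty$, the potential measures of the dual ladder process are finite. The \'equations amicales invers\'ees of \cite[Section 4]{DT} then bound $\bar{\Pi^+}$ by a multiple of the sum of the upper tails of the jump measures of $\xi$. In that case the hypothesis of the theorem, and the bound \eqref{eq:U+}, can be read off from the parent MAP.
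\end{remark}

The exponents cannot be improved, even for subordinators. In the next theorem $u$ is the potential density on $\G$ and $\mu_t$ is the law of $\cO_t$.

\begin{theorem}\label{thm:sharp}
Let $\lambda\in[0,1)$. Let either $\G=\R$ and $d=1$, or $\G=\Z$ and $d=0$. There is a subordinator with drift $d$ and a L\'evy measure $\Pi$ on $\N$, with $\Pi(\{1\})\ge1$ and $\sum_kk^\lambda\Pi(\{k\})<\infty$, such that:
\begin{enumerate}
\item $\int_0^\infty|u(t+1)-u(t)|^p\,\dd t=\infty$ for all $1\le p<p_\lambda$, and also for $p=3/2$ if $\lambda=0$;
\item $\limsup_{t\to\infty}t^\vartheta\|\mu_{t+1}-\mu_t\|=\infty$ for all $\vartheta>\lambda/(2-\lambda)$.
\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{app:sharp}. For $d=1$ these processes satisfy $(\mathscr A0)$--$(\mathscr A3)$, and $u(t)=\PP(\cO_t=0)$. So part (i) shows that $p_\lambda$ is optimal in Theorem \ref{thm:map}(iii). It also shows that the powers of $U$ in Theorem \ref{thm:map}(ii) and Theorem \ref{thm:var}(i) are optimal, since improving either would improve \eqref{eq:Lp}. Part (ii) and \eqref{eq:U+} show that both exponents in Theorem \ref{thm:map}(i) are optimal. For the power $-1/2$ of $U^+$ at $\lambda=0$, use the examples with small $\lambda>0$. We do not decide the boundary case $p=p_\lambda$ when $\lambda>0$.

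\section{Application to renewal sequences and Markov chains}\label{sec:app}

Let $F$ be an aperiodic distribution on $\N$, with generating function $f$ and renewal sequence $(u_n)$. Thus $U(n)=u_0+\dots+u_n$. Taking $z=\one_{\{0\}}$ in Section \ref{sec:ren} gives the following.

\begin{corollary}\label{cor:seq}
For every aperiodic $F$ and all $n,r\ge0$,
\[
|u_{n+r}-u_n|\le C\,\frac{\omega(r)}{U(n)},\qquad\sum_{k\le n}|u_{k+1}-u_k|\le C\sqrt{U(n)} .
\]
Moreover $\sum_n|u_{n+1}-u_n|^p<\infty$ for every $p>3/2$, and there are $F$ for which this sum diverges at $p=3/2$. Among the distributions with a finite moment of order $\lambda\in(0,1)$, the critical exponent is $(3-2\lambda)/(2-\lambda)$.
\end{corollary}
\begin{proof}
Use Theorems \ref{thm:point} and \ref{thm:var}, and \eqref{eq:Lp}. For the examples take $F=\Pi/\|\Pi\|$ in Theorem \ref{thm:sharp}.
\end{proof}

The second inequality answers the question of Aaronson recalled in the introduction. By the Hausdorff--Young inequality, the function $(1-w)/(1-f(w))$ studied in \cite{Ibragimov,GT} always belongs to the Hardy space $H^q$ for $q<3$. Under a moment of order $\lambda$ it does so for $q<2+1/(1-\lambda)$. The proof in Appendix \ref{app:sharp} shows that these thresholds are sharp, and that the function need not belong to $H^3$.

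The same bounds hold for the transition probabilities $p_{ij}^{(n)}$ of any irreducible, aperiodic, recurrent Markov chain on a countable space. Take for $F$ the law of the return time to $j$, and for $z$ the law of the passage time from $i$ to $j$, whose tail is $O(1/U)$. In particular
\[
|p_{ij}^{(n+1)}-p_{ij}^{(n)}|\le\frac{C}{\sum_{k\le n}p_{jj}^{(k)}},\qquad\sum_n|p_{ij}^{(n+1)}-p_{ij}^{(n)}|^p<\infty\quad\text{for }p>3/2 .
\]

Finally, the modulus $\omega$ is precise enough to give strong renewal theorems.

\begin{corollary}\label{cor:srt}
Suppose that $\limsup_{x\to\infty}M(bx)/M(x)<\sqrt b$ for some $b>1$. Then there is $\eta>0$ such that
\[
|u_{n+r}-u_n|\le C\Big(\frac rn\Big)^\eta\,\frac{U(n)}n,\qquad1\le r\le n .
\]
Consequently,
\[
\lim_{\eps\downarrow0}\,\limsup_{n\to\infty}\,\frac n{U(n)}\,\Big|u_n-\frac{U(n+\eps n)-U(n)}{\eps n}\Big|=0 .
\]
\end{corollary}
\begin{proof}
Put $m=1+M$. The assumption gives $\eta\in(0,1)$ with $m(y)\le C(y/x)^{(1-\eta)/2}m(x)$ for $1\le x\le y$. Hence $\omega(r)\le C(r/n)^\eta\,n/m(n)^2$. Also
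\[
n\bar F(n)\le\sum_{j\ge0}2^{-j}M(2^{j+1}n)\le Cm(n),
\]
so $n/m(n)\le CU(n)$ by \eqref{eq:basic}. The first claim now follows from Corollary \ref{cor:seq}, and the second by averaging over $r\le\eps n$.
\end{proof}

Under this one growth condition, then, asymptotics for $U$ yield asymptotics for $u_n$. If $\bar F$ is regularly varying of index $-\alpha$ with $1/2<\alpha\le1$, then $M$ and $U$ are regularly varying of indices $1-\alpha$ and $\alpha$. The corollary gives $u_n\sim\alpha U(n)/n$, which is the theorem of Garsia--Lamperti and Erickson. The condition also holds for semistable tails of index greater than $1/2$ and whenever $M$ is slowly varying. These are the one-sided cases of the settings of \cite{KT} and \cite{Uchiyama}.

\appendix
\section{Proof of optimality}\label{app:sharp}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $\mathcal X$ be the set of measures $\Pi$ on $\N$ with $\Pi(\{1\})\ge1$ and finite norm $\sum_kk^\lambda\Pi(\{k\})$. It is a complete metric space in which the finitely supported measures are dense. For $q>2$ put
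\[
N_q(\Pi)=\sup_{0<s\le1}\int_{-\pi}^\pi\Big|\frac{\ee^{s+\ii\theta}-1}{\Phi(s+\ii\theta)}\Big|^q\,\dd\theta .
\]
This is a supremum of continuous functions of $\Pi$, hence lower semicontinuous. For fixed $t$, the law $\mu_t$ depends continuously on $\Pi$ in total variation. Indeed, two such subordinators can be coupled so that their jumps differ only at rate $\|\Pi-\Pi'\|$, while $\E[T_t]\le t+1$. Therefore the sets
\[
A_{q,N}=\{\Pi:N_q(\Pi)>N\},\qquad B_{\vartheta,N}=\{\Pi:t^\vartheta\|\mu_{t+1}-\mu_t\|>N\text{ for some }t\ge N\}
\]
are open. We show below that $A_{q,N}$ is dense if $q>2+1/(1-\lambda)$, or if $\lambda=0$ and $q=3$. We also show that $B_{\vartheta,N}$ is dense if $\vartheta>\lambda/(2-\lambda)$.

Granting this, Baire's theorem gives a $\Pi$ in all these sets with $q,\vartheta$ rational and $N\in\N$. It satisfies (ii). The function $\Delta_1u$ is bounded, vanishes below $-1$, and has Laplace transform $(\ee^\zeta-1)/\Phi(\zeta)$. So the Hausdorff--Young inequality gives $N_q(\Pi)^{1/q}\le C\|\Delta_1u\|_{L^p}$ for $1/p+1/q=1$. The exponent conjugate to $2+1/(1-\lambda)$ is $p_\lambda$, and (i) follows.

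\emph{Step 1: creating resonances.} Fix a finitely supported $\Pi\in\mathcal X$, with exponent $\Phi_0$ and mean $m=\Phi_0'(0)$. Constants depend only on $\Pi$, $q$ and the parameter $\lambda'$ chosen below. For $K\in\N$ and $0<\eta\le1/4$ with $\eta K\ge m$, consider $\Pi+\eta\delta_K$. Its exponent is
\[
\Phi(\zeta)=\Phi_0(\zeta)+\eta(1-\ee^{-K\zeta}).
\]
For integers $1\le\ell\le\eta K$ put $\theta_\ell=2\pi\ell\eta/(m+\eta K)\in[\pi\ell/K,2\pi\ell/K]$. Then $K\theta_\ell-2\pi\ell=-m\theta_\ell/\eta$. In the Taylor expansions of the two parts of $\Phi(\ii\theta_\ell)$ the linear terms therefore cancel, and
\begin{equation}\label{eq:resonance}
|\Phi(\ii\theta_\ell)|\le C\theta_\ell^2/\eta\le C\ell^2/(\eta K^2).
\end{equation}
Since $|\Phi'|\le2\eta K$, the last bound persists on $[\theta_\ell,\theta_\ell+\ell^2/(\eta^2K^3)]$. These intervals are disjoint and lie in $(0,\pi)$. On the $\ell$th one, $|(\ee^{\ii\theta}-1)/\Phi(\ii\theta)|\ge c\eta K/\ell$. By Fatou's lemma,
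\begin{equation}\label{eq:Nq}
N_q(\Pi+\eta\delta_K)\ge c\,\eta^{q-2}K^{q-3}\sum_{\ell\le\eta K}\ell^{2-q}.
\end{equation}

\emph{Step 2: density of $A_{q,N}$.} If $\lambda=0$ and $q=3$, fix $\eta$ arbitrarily small. The right-hand side of \eqref{eq:Nq} is at least $c\eta\log(\eta K)$, which tends to infinity with $K$.

If $q>2+1/(1-\lambda)$, choose $\lambda'\in(\lambda,1)$ with $(1-\lambda')(q-2)>1$, and take $\eta=K^{-\lambda'}$. The perturbation has norm $\eta K^\lambda\to0$, while \eqref{eq:Nq} is at least $cK^{(1-\lambda')(q-2)-1}\to\infty$.

\emph{Step 3: density of $B_{\vartheta,N}$.} Choose $\lambda'\in(\lambda,1)$ with $\lambda'/(2-\lambda')<\vartheta$, and put
\[
\eta=K^{-\lambda'},\qquad\eps=\frac1{\eta K^2},\qquad t=\lceil\eps^{-1/\lambda'}\rceil=\lceil K^{(2-\lambda')/\lambda'}\rceil .
\]
The measure $\Pi+\eta\delta_K+\eps\delta_{t+2}$ converges to $\Pi$ in $\mathcal X$ as $K\to\infty$. Let $Y$ be the position of the corresponding subordinator just before the first jump due to the last atom. Then $\E[\ee^{-\zeta Y}]=\eps/(\eps+\Phi(\zeta))$, with $\Phi$ as in Step 1. By \eqref{eq:resonance}, $|\E[\ee^{-\ii\theta_1Y}]|\ge c$. On $\{Y\le t\}$ we have $\cO_t=Y+2$ and $\cO_{t+1}=Y+1$. Testing against $x\mapsto\ee^{-\ii\theta_1x}$ gives
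\[
\|\mu_{t+1}-\mu_t\|\ge c/K-4\,\PP(Y>t).
\]

Let $b=\eps/(8\eta K)$. For large $K$ we have $bK\le1$, and so $-\Phi(-b)\le2b(m+\eta K)\le\eps/2$. Hence $\E[\ee^{bY}]\le2$. Since $bt\ge\frac18K^{2(1-\lambda')^2/\lambda'}$, it follows that $\PP(Y>t)=o(1/K)$. Thus
\[
\|\mu_{t+1}-\mu_t\|\ge c/K\ge c\,t^{-\lambda'/(2-\lambda')},
\]
and the perturbed measure lies in $B_{\vartheta,N}$ for large $K$.
\end{proof}

\end{document}
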